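\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cir}{\mathbb{S}^1}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[On interpolation by distal systems]{On interpolation by distal systems and broken IP-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets of times along which distal systems can reproduce every bounded sequence. A set of integers has this property if and only if it contains no broken IP-set. The same holds in every countable group with an effective distal action, and this yields a description for all countable groups. It follows that distal interpolation sets of integers are closed under finite unions, that they form a complete coanalytic family, and that every set of pointwise recurrence for distal systems contains a broken IP-set.
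\end{abstract}

\maketitle

\section{Introduction}

Two classical facts show how much freedom a distal orbit has. By a theorem of Furstenberg \cite[Theorem 9.11]{FurBook}, a distal point comes back close to itself along every IP-set, so its behavior at such times cannot be prescribed. On the other hand, Strzelecki \cite{Str} proved that along a lacunary set of times even rotations of compact groups produce every bounded sequence. A set $S$ is called an \emph{interpolation set} for a class of systems if every bounded function on $S$ has the form $s\mapsto\varphi(T^sx)$, where $(X,T)$ belongs to the class, $x$ is a transitive point and $\varphi$ is continuous. The problem is to find where, between lacunary sets and IP-sets, interpolation by distal systems stops being possible.

The dynamical study of interpolation sets goes back to Glasner \cite{Gla} and to Glasner and Weiss \cite{GW}. The latter paper shows that the interpolation sets for the algebra generated by all minimal systems are the sets which are not piecewise syndetic. More recently, Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{KLMPR} found combinatorial descriptions for totally minimal, mixing, strictly ergodic and zero entropy systems. For the last class the condition is zero Banach density. The distal case was left open. Neither neighboring class suggests the answer. Distal systems have zero entropy, but there are IP-sets of zero Banach density. Nilsystems are distal, but by a theorem of Le \cite{Le} they cannot interpolate on any sublacunary set, for instance on the squares.

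A closely related question is whether the union of two interpolation sets is again one. For Sidon sets this is a theorem of Drury \cite{Dru}, while for rotations it fails, as $\set{2^n}\cup\set{2^n+n}$ shows. To the best of our knowledge, this question was also open for distal systems.

In this paper we answer both questions. We prove that $S$ is an interpolation set for distal systems if and only if it contains no \emph{broken IP-set}, that is, there is no IP-set all of whose finite pieces can be translated into $S$ (Theorem~\ref{thm:main}). By a result of Blokh and Fieldsteel \cite{BF}, the subsets of $\N$ with this property are exactly those which do not force recurrence. Moreover, one minimal distal system and one continuous function serve for all $[0,1]$-valued data on $S$. The proof works for every countable group with an effective distal action, and it gives the union theorem at the same time. In the last section we draw consequences for recurrence, and we show that the answer changes when distal systems are replaced by distal points.

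Parts of our method resemble two devices from the work of Oprocha and Zhang \cite{OZ} on product recurrence. In \cite[Lemma 2]{OZ} a point with prescribed recurrence is built in stages, each of which acts on a longer scale and leaves intact what the earlier stages have secured. The construction in Lemma~\ref{lem:key} has a similar form. To make the limit distal, we use corrections which vary more and more slowly and add them in the circle. This is a form of the familiar construction of cocycles as limits of coboundaries (cf.\ \cite{FurTorus}). In \cite[Lemma 7 and Theorem 8]{OZ} an IP-set is grown one generator at a time, while a shrinking open set keeps meeting a weakly mixing set, and the result is then confronted with the return times of a distal point. We run a similar induction with a different notion of largeness: the shrinking set stays outside a maximal ideal of interpolation sets.

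The purely combinatorial side of this induction is known. Sets without broken IP-sets were studied by Banakh, Protasov and Slobodianiuk \cite{BPS} under the name of scattered sets, and ideals closed under the operation in Lemma~\ref{lem:key} by Banakh and Lyaskovska \cite{BL}. The new point is that this operation preserves distal interpolation.

\section{Preliminaries}

Throughout the paper $G$ is a countably infinite group with identity $e$. We fix finite symmetric sets $A_1\subset A_2\subset\cdots$ which contain $e$ and whose union is $G$. For $G=\Z$ we take $A_k=\set{-k,\dots,k}$. The set of positive integers is denoted by $\N$ and the unit circle in $\C$ by $\Cir$.

\subsection{Distal systems and distal functions}

A \emph{system} is a compact metric space $(X,d)$ on which $G$ acts by homeomorphisms. It is \emph{distal} if $\inf_{g}d(gx,gy)>0$ whenever $x\neq y$. Subsystems and countable products of distal systems are distal. By a theorem of Ellis \cite{Ellis} (see also \cite[Chapter 5]{Aus}), every orbit closure in a distal system $X$ is minimal, and the closure $E(X)$ of $G$ in $X^X$ is a group of bijections. A distal continuous map of a compact metric space is a homeomorphism and generates a distal action of $\Z$. So the case $G=\Z$ covers iterations of a single map.

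A function $f\colon G\to\C$ is \emph{distal} if $f(g)=\varphi(gx)$ for some distal system $X$, some $x\in X$ and some $\varphi\in C(X)$. We may always take $X$ to be the orbit closure of $x$. Passing to countable products, we see that distal functions form an algebra which is closed under uniform limits and under composition with continuous functions of finitely many variables. In particular, real parts, truncations and finite maxima preserve distality. If $f$ is distal and $a\in G$, then $g\mapsto f(ag)$ is distal as well.

The next two lemmas are standard.

\begin{lem}\label{lem:cocycle}
Let $H\colon G\to\Cir$. If $g\mapsto H(ag)/H(g)$ is distal for every $a\in G$, then $H$ is distal.
\end{lem}
\begin{proof}
Taking an orbit closure in a countable product, we find a distal system $X$, a point $x_0$ with dense orbit and continuous maps $\varphi_a\colon X\to\Cir$ such that $\varphi_a(gx_0)=H(ag)/H(g)$ for all $a,g\in G$. The identity $\varphi_{ab}(x)=\varphi_a(bx)\varphi_b(x)$ holds on the orbit of $x_0$, and hence everywhere. Therefore $a(x,z)=(ax,\varphi_a(x)z)$ defines an action on $X\times\Cir$. It is distal, because $X$ is distal and the fibers are mapped isometrically. Finally, $g(x_0,H(e))=(gx_0,H(g))$.
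\end{proof}

We call $G$ \emph{distally effective} if there is a distal system on which only $e$ acts as the identity. Countable abelian groups and countable residually finite groups are distally effective, since they embed into compact metrizable groups. For $G=\Z$ the following lemma is witnessed by the indicators of residue classes.

\begin{lem}\label{lem:unity}
Let $G$ be distally effective and let $Q\subset G\setminus\set{e}$ be finite. There are distal functions $\psi_1,\dots,\psi_r\geq0$ with sum $1$ such that $\psi_i(g)\psi_i(ag)=0$ for all $g\in G$, $a\in Q$ and $i\leq r$.
\end{lem}
\begin{proof}
Let $Y$ be a distal system with effective action. Fix $a\in Q$ and $y\in Y$ with $ay\neq y$. For every $p\in E(Y)$ the point $z=p^{-1}y$ satisfies $apz\neq pz$, and for fixed $z$ this is an open condition on $p$. By compactness there are $z_1,\dots,z_n$ such that every $p\in E(Y)$ satisfies $apz_j\neq pz_j$ for some $j$. Hence $a$ has no fixed point in the orbit closure of $(z_1,\dots,z_n)$ in $Y^n$.

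Let $X$ be the product of these orbit closures over $a\in Q$. Cover $X$ by open sets $V_1,\dots,V_r$ with $aV_i\cap V_i=\emptyset$ for all $a\in Q$, and take a partition of unity $\varphi_1,\dots,\varphi_r$ subordinate to this cover. Fix $x\in X$ and put $\psi_i(g)=\varphi_i(gx)$.
\end{proof}

\subsection{IP-sets and broken IP-sets}

Given a sequence $(a_m)_{m=1}^\infty$ in $G$, put
$$
P_0=\set{e},\qquad P_m=P_{m-1}\cup P_{m-1}a_m.
$$
Thus $P_m$ consists of $e$ and all products $a_{i_1}\cdots a_{i_k}$ with $i_1<\dots<i_k\leq m$. The sequence is \emph{proper} if $\#P_m=2^m$ for every $m$. In this case we call $\bigcup_mP_m\setminus\set{e}$ an \emph{IP-set}.

If $y$ is a point of a distal system and $U$ is a neighborhood of $y$, then
\begin{equation}\label{eq:IP}
\set{g\in G: gy\in U}\ \text{ meets every IP-set.}
\end{equation}
Indeed, an IP-set belongs to some idempotent ultrafilter $u$ on $G$ \cite[Lemma 5.11]{HS}. Since $u(uy)=uy$, the points $y$ and $uy$ are proximal, and so $uy=y$.

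A set $S\subset G$ \emph{contains a broken IP-set} if there is a proper sequence $(a_m)$, called a \emph{witness} for $S$, such that all the sets
$$
S^{(m)}=\set{t\in G: P_mt\subset S}
$$
are non-empty. Note that
\begin{equation}\label{eq:rec}
S^{(0)}=S,\qquad S^{(m)}=S^{(m-1)}\cap a_m^{-1}S^{(m-1)}.
\end{equation}

For $S\subset\N\subset\Z$ this agrees with the notion from \cite{BF}. To see this, observe that replacing $a_i$ by $|a_i|$ only translates $P_m$, and that a sequence of positive integers becomes proper after summing it over suitable consecutive blocks. It is proved in \cite{BF} that $S\subset\N$ contains a broken IP-set if and only if it \emph{forces recurrence}. This means that, in any system, every compact set containing $\set{T^sx:s\in S}$ for some $x$ contains a recurrent point.

\begin{lem}\label{lem:witness}
Let $(a_m)$ be a witness for $S$.
\begin{enumerate}[(i)]
\item Every set $S^{(k)}$ is infinite.
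\item Suppose that $S=\bigcup_mE_m$, where the sets $E_m$ are finite and
\begin{equation}\label{eq:apart}
E_m\cap A_m(E_1\cup\dots\cup E_{m-1})=\emptyset\quad\text{for all }m.
\end{equation}
Then for every $k$ a right translate of $P_k$ lies in a single set $E_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $n>k$ and $t\in S^{(n)}$. The $n-k$ elements $a_jt$ with $k<j\leq n$ are distinct. They belong to $S^{(k)}$ because $P_ka_j\subset P_n$.

(ii) Choose $M$ with $P_kP_k^{-1}\subset A_M$. By (i) there is $t\in S^{(k)}$ such that $P_kt$ misses $E_1\cup\dots\cup E_M$. Suppose that $pt\in E_m$ and $p't\in E_j$, where $p,p'\in P_k$ and $M<j<m$. Then $pt=(pp'^{-1})p't\in A_mE_j$, which contradicts \eqref{eq:apart}.
\end{proof}

\subsection{Interpolation sets and ideals}

From now on, an \emph{interpolation set} is a set $S\subset G$ such that every bounded function $S\to\C$ extends to a distal function. Subsets of interpolation sets are interpolation sets. Data with values in $[0,1]$ have extensions with values in $[0,1]$, by truncation.

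An \emph{invariant ideal} is a family $\I$ of subsets of $G$ which contains $\emptyset$ and is closed under subsets, finite unions and left translations. We call it an \emph{interpolation ideal} if all its members are interpolation sets. The family $\set{\emptyset}$ is an interpolation ideal, and so is the union of any chain of interpolation ideals. By Zorn's Lemma there is a maximal interpolation ideal.

\section{Distal interpolation sets}

The main step is to pass from the intersections $S\cap a^{-1}S$ to the set $S$ itself. A point of $S$ receives its value at the stage which corresponds to the distance to its nearest neighbor in $S$. The more isolated the point is, the more gently its value can be corrected.

\begin{lem}\label{lem:key}
Let $\I$ be an interpolation ideal and let $S\subset G$. If $S\cap a^{-1}S\in\I$ for every $a\neq e$, then $S$ is an interpolation set.
\end{lem}
\begin{proof}
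We may assume that $S$ has at least two elements. It suffices to find, for every $\theta\colon S\to[0,1)$, a distal function $H$ with $H(s)=\exp(2\pi i\theta(s))$ on $S$. Indeed, the real parts of such functions extend all data with values in $[-1,1]$, and the general case follows by linearity.

For $k\geq1$ let $|g|_k$ be the least $n\geq0$ with $g\in A_k^n$, where $A_k^0=\set{e}$, and let $|g|_k=\infty$ if there is no such $n$. Put
$$
w_k(g)=\max\set{0,\,1-2^{-k}|g|_k},\qquad B_k=\set{g:w_k(g)>0}=A_k^{2^k-1}.
$$
The sets $B_k$ are finite and symmetric, and they increase to $G$. Moreover, $w_k(e)=1$ and
\begin{equation}\label{eq:tent}
|w_k(ga)-w_k(g)|\leq2^{-k}\quad\text{for all }g\in G,\ a\in A_k.
\end{equation}
Let $S_k$ be the set of points of $S$ which have a neighbor at scale $k$, that is,
$$
S_k=\bigcup_{b\in B_k\setminus\set{e}}(S\cap b^{-1}S).
$$
Then $S_k\in\I$, $S_k\subset S_{k+1}$ and $\bigcup_kS_k=S$.

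We construct distal functions $h_0,h_1,\dots\colon G\to[0,1]$ such that:
\begin{enumerate}[(a)]
\item $h_0+\dots+h_k\equiv\theta\pmod 1$ on $S_{k+1}$, for $k\geq0$;
\item $h_k=0$ on $S_k$, for $k\geq1$;
\item $|h_k(ag)-h_k(g)|\leq2^{-k}$ for all $g\in G$ and $a\in A_k$, for $k\geq1$.
\end{enumerate}
As $h_0$ we take a distal extension of $\theta|_{S_1}$.

Let $k\geq1$ and assume that $h_0,\dots,h_{k-1}$ have been defined. For $s\in S_{k+1}$ let $\rho(s)\in[0,1)$ be the fractional part of $\theta(s)-\sum_{j<k}h_j(s)$. By (a) we have $\rho=0$ on $S_k$. The set $B_kS_{k+1}$ belongs to $\I$, so there is a distal function $v_k\colon G\to[0,1]$ with
$$
v_k=\rho\ \text{ on }S_{k+1},\qquad v_k=0\ \text{ on }B_kS_{k+1}\setminus S_{k+1}.
$$
Define
$$
h_k(g)=\max_{b\in G}\,w_k(b)\,v_k(bg).
$$
Only $b\in B_k$ contribute to this maximum, so $h_k$ is distal. Substituting $c=ba$ gives $h_k(ag)=\max_{c\in G}w_k(ca^{-1})v_k(cg)$, and (c) follows from \eqref{eq:tent}.

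Now fix $s\in S_{k+1}$ and $b\in B_k\setminus\set{e}$. We claim that $v_k(bs)=0$. This is clear if $bs\notin S_{k+1}$. If $bs\in S_{k+1}$, then $bs\in S_k$, because $b^{-1}(bs)\in S$ and $b^{-1}\in B_k\setminus\set{e}$. Thus $v_k(bs)=\rho(bs)=0$, and the claim is proved. It follows that $h_k(s)=v_k(s)=\rho(s)$. This gives (a) and (b) and completes the induction.

Fix $s_0\in S$ and let $g\in G$. For all large $k$ we have $s_0\in S_k$ and $gs_0^{-1}\in A_k$, so $h_k(g)\leq2^{-k}$ by (b) and (c). Hence the series $h=\sum_{k\geq0}h_k$ converges pointwise. By (a) and (b) we have $h\equiv\theta\pmod1$ on $S$. The function $h$ need not be bounded. However, by (c), for each $a\in G$ the series
$$
h(ag)-h(g)=\sum_{k\geq0}\big(h_k(ag)-h_k(g)\big)
$$
converges uniformly in $g$, and so its sum is a distal function of $g$. By Lemma~\ref{lem:cocycle} the function $H=\exp(2\pi ih)$ is distal.
\end{proof}

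In order to handle unions of translates, we have to allow finitely many exceptional elements $a$.

\begin{lem}\label{lem:finite}
Let $G$ be distally effective, let $\I$ be an interpolation ideal and let $S\subset G$. If $S\cap a^{-1}S\in\I$ for all but finitely many $a$, then $S$ is an interpolation set.
\end{lem}
\begin{proof}
Let $Q$ be the set of all $a\neq e$ with $S\cap a^{-1}S\notin\I$, and take $\psi_1,\dots,\psi_r$ from Lemma~\ref{lem:unity}. Put $R_i=\set{s\in S:\psi_i(s)>0}$. The set $R_i\cap a^{-1}R_i$ is empty for $a\in Q$ and belongs to $\I$ for all other $a\neq e$. By Lemma~\ref{lem:key}, each $R_i$ is an interpolation set. Given a bounded function $f$ on $S$, let $f_i$ be a distal extension of $f|_{R_i}$. Then $\sum_i\psi_if_i$ is a distal extension of $f$.
\end{proof}

The next lemma supplies new generators of an IP-set. It plays here the role which \cite[Lemma 7]{OZ} plays for weakly mixing sets.

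\begin{lem}\label{lem:extend}
Let $G$ be distally effective and let $\I$ be a maximal interpolation ideal. If $S\notin\I$, then $S\cap a^{-1}S\notin\I$ for infinitely many $a\in G$.
\end{lem}
\begin{proof}
Suppose that $S\cap a^{-1}S\in\I$ for all $a$ outside a finite set $Q$. Let $\J$ consist of all subsets of sets of the form $R=FS\cup I$, where $F\subset G$ is finite and $I\in\I$. This is an invariant ideal, $\I\subset\J$ and $S\in\J$. For $R$ as above we have
$$
R\cap a^{-1}R\ \subset\ I\cup a^{-1}I\cup\bigcup_{b,c\in F}b\big(S\cap(c^{-1}ab)^{-1}S\big).
$$
The right-hand side belongs to $\I$ whenever $a\notin FQF^{-1}$. By Lemma~\ref{lem:finite}, $R$ is an interpolation set. Thus $\J$ is an interpolation ideal. Maximality gives $\J=\I$, so $S\in\I$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be distally effective, for example $G=\Z$. For a set $S\subset G$ the following statements are equivalent:
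\begin{enumerate}[(1)]
\item every bounded function on $S$ extends to a distal function;
\item every function $S\to\set{0,1}$ extends to a distal function;
\item $S$ contains no broken IP-set;
\item there are a minimal distal system $X$ and $\varphi\in C(X)$ such that for every $f\colon S\to[0,1]$ some $x\in X$ satisfies $\varphi(sx)=f(s)$ for all $s\in S$.
\end{enumerate}
Moreover, the sets satisfying these conditions form an invariant ideal. In particular, they are closed under finite unions.
\end{thm}
\begin{proof}
The implications $(4)\Longrightarrow(1)\Longrightarrow(2)$ are clear.

$(2)\Longrightarrow(3)$. Suppose that $(a_m)$ is a witness for $S$. By Lemma~\ref{lem:witness}(i) we can choose $t_m\in S^{(m)}$ so that the sets $P_mt_m$ are pairwise disjoint. Let $f=0$ at the points $t_m$ and $f=1$ on the rest of $S$. By (2) there are a distal system $X$, a point $x\in X$ and $\varphi\in C(X)$ with $f(s)=\varphi(sx)$ on $S$. Let $y$ be the limit of a subsequence of $(t_mx)$. Then $\varphi(y)=0$. If $g\in P_k\setminus\set{e}$, then $\varphi(gt_mx)=1$ for all $m\geq k$, and so $\varphi(gy)=1$. This contradicts \eqref{eq:IP}.

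$(3)\Longrightarrow(1)$. Fix a maximal interpolation ideal $\I$. It is enough to show that every set $S\notin\I$ contains a broken IP-set. Assume that $a_1,\dots,a_{m-1}$ have been chosen so that $\#P_{m-1}=2^{m-1}$ and $S^{(m-1)}\notin\I$. For $m=1$ this holds trivially. By Lemma~\ref{lem:extend} there is $a_m\notin P_{m-1}^{-1}P_{m-1}$ with
$$
S^{(m-1)}\cap a_m^{-1}S^{(m-1)}\notin\I.
$$
Then $P_{m-1}\cap P_{m-1}a_m=\emptyset$, so $\#P_m=2^m$. By \eqref{eq:rec} we have $S^{(m)}\notin\I$, and in particular $S^{(m)}\neq\emptyset$. The resulting sequence is a witness for $S$.

We have shown that every set satisfying (3) belongs to $\I$. Conversely, every member of $\I$ satisfies (1), and hence (3). So $\I$ is the family of all interpolation sets, which proves the last assertion.

$(3)\Longrightarrow(4)$. Let $(F_m,f_m)_{m=1}^\infty$ list all pairs consisting of a finite set $F_m\subset S$ and a function $f_m\colon F_m\to[0,1]$ with rational values. Choose $t_m\in G$ inductively so that the sets $E_m=F_mt_m$ satisfy \eqref{eq:apart}, and put $S^+=\bigcup_mE_m$. By Lemma~\ref{lem:witness}(ii), a witness for $S^+$ would be a witness for $S$. Hence $S^+$ satisfies (3), and therefore (1). So there are a minimal distal system $X$, a point $x_0\in X$ and $\varphi\in C(X)$ such that
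$$
\varphi(st_mx_0)=f_m(s)\quad\text{for all }m\text{ and all }s\in F_m.
$$
Given $f\colon S\to[0,1]$, choose indices $m_n$ with $F_{m_n}=S\cap A_n$ and $|f_{m_n}-f|<1/n$ on this set. The limit $x$ of any convergent subsequence of $(t_{m_n}x_0)$ is as required.
\end{proof}

The assumption on $G$ cannot be dropped, since without it some two-point set is not an interpolation set. It is easy, however, to reduce the general case to Theorem~\ref{thm:main}.

\begin{cor}
Let $G$ be any countably infinite group. Let $N$ be the normal subgroup of elements which act trivially on every distal system, and let $\pi\colon G\to G/N$ be the quotient map. A set $S\subset G$ is an interpolation set if and only if $\pi$ is injective on $S$ and $\pi(S)$ contains no broken IP-set.
\end{cor}
\begin{proof}
The distal functions on $G$ are exactly the functions $f\circ\pi$ with $f$ distal on $G/N$. For each $g\notin N$ choose a distal system on which $g$ acts non-trivially. The product of these systems shows that $G/N$ has an effective distal action. If $G/N$ is infinite, we apply Theorem~\ref{thm:main}. If it is finite, then every function on it is distal and none of its subsets contains a broken IP-set.
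\end{proof}

\section{Interpolation and recurrence}

In this section $G=\Z$. A set $R\subset\N$ is a \emph{set of pointwise recurrence} for a class of systems if every point of every system in the class returns to each of its neighborhoods at some time from $R$. For the class of all minimal systems these sets are studied in \cite{GL}. Host, Kra and Maass \cite{HKM} asked whether a set of pointwise recurrence for distal systems has to contain an IP-set, and a negative answer was given in \cite{KLMPR}. The following weaker conclusion does hold.

\begin{cor}
Every set of pointwise recurrence for distal systems contains a broken IP-set, and so it forces recurrence.
\end{cor}
\begin{proof}
If $R\subset\N$ contains no broken IP-set, then $R\cup\set{0}$ is an interpolation set by Theorem~\ref{thm:main}. So there are a distal system $(X,T)$, a point $x\in X$ and $\varphi\in C(X)$ with $\varphi(x)=0$ and $\varphi(T^nx)=1$ for all $n\in R$.
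\end{proof}

For sets whose gaps tend to infinity a single application of Lemma~\ref{lem:key} is enough, and the system can be made explicit. Irregular behavior along sparse sets of times was obtained earlier by Pavlov \cite{Pav} for minimal systems, and by Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} \cite{KLR} for averages in continuous skew products. Here the values are prescribed exactly, over any given irrational rotation.

\begin{cor}
Let $s_1<s_2<\cdots$ be positive integers with $s_{n+1}-s_n\to\infty$, let $\alpha$ be irrational and let $(\theta_n)$ be any sequence in $\R/\Z$. There is a continuous function $c\colon\R/\Z\to\R$ such that the distal map $T(x,y)=(x+\alpha,y+c(x))$ of $(\R/\Z)^2$ satisfies
$$
T^{s_n}(0,0)=(s_n\alpha,\theta_n)\quad\text{for all }n.
$$
\end{cor}
\begin{proof}
We follow the proof of Lemma~\ref{lem:key} with the ideal of finite sets, with $S=\set{0,s_1,s_2,\dots}$, and with $\theta(0)=0$ and $\theta(s_n)\equiv\theta_n$. Only finitely many values of $h_0$ and of each $v_k$ are prescribed. So these functions can be taken of the form $n\mapsto V(n\alpha)$ with $V\colon\R/\Z\to[0,1]$ continuous. Then $h_k(n)=H_k(n\alpha)$ with $H_k$ continuous. By (c) and the density of $\Z\alpha$, we have $|H_k(x+\alpha)-H_k(x)|\leq2^{-k}$ for all $x$ and all $k\geq1$. Hence
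$$
c(x)=\sum_{k\geq0}\big(H_k(x+\alpha)-H_k(x)\big)
$$
is continuous, and $\sum_{j=0}^{s_n-1}c(j\alpha)=h(s_n)-h(0)\equiv\theta_n\pmod1$.
\end{proof}

In particular, the squares form an interpolation set, and they are not a set of pointwise recurrence for distal systems. The primes behave differently if the prime $k$-tuples conjecture holds. Indeed, for $a_m=(2^m)!$ each set $P_m$ occupies fewer than $p$ residue classes modulo every prime $p$, so under that conjecture $(a_m)$ is a witness for the primes.

The conditions which describe interpolation sets in \cite{GW,KLMPR}, such as zero Banach density, define Borel subsets of $\set{0,1}^\N$. No condition of this kind can work for distal systems. In view of Theorem~\ref{thm:main} this is a purely combinatorial fact, of the type established in \cite{BL,BPS}. We include a short proof.

\begin{cor}
The interpolation sets contained in $\N$ form a complete coanalytic subset of $\set{0,1}^\N$. In particular, this family is not Borel.
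\end{cor}
\begin{proof}
The existence of a witness is an analytic condition, so the family is coanalytic by Theorem~\ref{thm:main}. The well-founded trees on $\N$ form a complete coanalytic set \cite{Kec}, and we reduce this set to our family.

Enumerate the finite sequences of positive integers as $\nu_1,\nu_2,\dots$. Let $C_m$ be the set of all sums, including the empty one, of distinct powers $3^j$ such that $\nu_j$ is an initial segment of $\nu_m$. Fix $t_m\in\N$ so that the sets $t_m+C_m$ satisfy \eqref{eq:apart}. To a tree $\mathcal T$ we assign the set
$$
S(\mathcal T)=\bigcup\set{t_m+C_m:\nu_m\in\mathcal T},
$$
which depends continuously on $\mathcal T$.

If $\nu_{j_1},\nu_{j_2},\dots$ is an infinite branch of $\mathcal T$, then $(3^{j_k})_k$ is a witness for $S(\mathcal T)$. Conversely, let $(a_k)$ be a witness for $S(\mathcal T)$. Write each $a_k$ in the unique way as $\sum_j\varepsilon_{k,j}3^j$ with $\varepsilon_{k,j}\in\set{-1,0,1}$. Let $J$ be the set of all $j$ such that $\varepsilon_{k,j}\neq0$ for some $k$. The numbers $a_k$ are distinct, so $J$ is infinite. By Lemma~\ref{lem:witness}(ii), for every $k$ there is $\nu_m\in\mathcal T$ with $a_1,\dots,a_k\in C_m-C_m$. Every exponent $j$ used by $a_1,\dots,a_k$ then corresponds to an initial segment $\nu_j$ of $\nu_m$. Therefore the sequences $\nu_j$ with $j\in J$ belong to $\mathcal T$ and are pairwise comparable, so $\mathcal T$ has an infinite branch.
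\end{proof}

Property \eqref{eq:IP} characterizes distal points, which are also exactly the product recurrent points \cite[Theorem 9.11]{FurBook}. In the proof of Theorem~\ref{thm:main} we applied it to a limit point of the orbit. The next example shows that distality of the initial point alone would not be enough.

\begin{exmp}
There is a set $S\subset\N$ which contains a broken IP-set, although every bounded function on $S$ has the form $s\mapsto\varphi(T^sx)$, where $x$ is a distal point and $\varphi$ is continuous.
\end{exmp}
\begin{proof}
Let $P_m$ be defined by the sequence $a_m=4^m$, and let $C$ be the closure of $\bigcup_mP_m$ in the group of $2$-adic integers. The set $C$ is nowhere dense, so by Baire's theorem there is a $2$-adic integer $\xi$ with $(\xi+C)\cap\Z=\emptyset$. Choose $t_m\in\N$ converging $2$-adically to $\xi$ and put $S=\bigcup_m(t_m+P_m)$. Clearly $(a_m)$ is a witness for $S$.

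All $2$-adic accumulation points of $S$ lie in $\xi+C$. Hence $S$ is closed and discrete in $\Z$ with the $2$-adic metric. By Tietze's theorem, a bounded function on $S$ extends to a $2$-adically continuous function $x\colon\Z\to K$, where $K\subset\C$ is compact. Consider $x$ as a point of the shift on $K^\Z$. Its set of return times to any neighborhood contains $2^k\Z$ for some $k$, and so it meets every IP-set. Thus $x$ is a distal point, and we take for $\varphi$ the evaluation at $0$.
\end{proof}

A set on which distal points interpolate all bounded functions cannot contain a translate of an IP-set. We do not know whether this necessary condition is also sufficient.

\end{document}
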